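\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\renewcommand{\L}{\Lambda}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Dens}{Dens}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}

\title{\LARGE Gabor Frames for Simple Quasicrystals,\\ Arbitrary Windows, and the Critical Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
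We study when a quasicrystal $\L\subset\R^{2d}$ carries a Gabor frame with a prescribed window. For every nonzero window $g$ in Feichtinger's algebra, in every dimension, we show that a generic simple quasicrystal gives a frame exactly when its density is greater than one, and a Riesz sequence exactly when its density is less than one. For windows with Gaussian decay this holds for almost every simple quasicrystal. For Gaussian windows it holds for all of them, which is the analog for Fock spaces on $\C^d$ of the sampling theorem of Matei and Meyer. As an application we find the least number of shifts of $g$ needed for a multiwindow frame, and obtain that many generators for Kreisel's projective module $\mathcal{H}_\L$.
\end{abstract}

\section{Introduction}
\label{intro}

Density is a necessary condition for sampling, but it is seldom sufficient. A lattice, however fine, fails to sample the functions band-limited to certain sets of arbitrarily small measure. Olevskii and Ulanovskii \cite{OU} found point sets without this defect. Matei and Meyer \cite{MM} then proved that the simplest of the quasicrystals introduced in \cite{Mey} already have this property: a simple quasicrystal is a set of stable sampling for \emph{every} compact spectrum whose measure is less than its density. In this paper we prove theorems of the same kind in time-frequency analysis, where a window function takes the place of the spectrum.

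For $z=(x,\omega)\in\R^{2d}$ let $\pi(z)g(t)=e^{2\pi i\omega\cdot t}g(t-x)$, and let $\G(g,\L)=\{\pi(z)g : z\in\L\}$. Gabor systems over quasicrystals were studied by Kreisel \cite{Kre}, who used them to construct a projective module $\mathcal{H}_\L$ over the twisted groupoid $C^*$-algebra $\mathcal{A}_\sigma$ of $\L$. His construction rests on the following question.

\begin{question}[\cite{Kre} Question 2]
\label{question}
For which quasicrystals $\L$ and windows $g_1,\dots,g_N$ is $\bigcup_j\G(g_j,\L)$ a frame for $L^2(\R^d)$?
\end{question}

\noindent Kreisel showed that sufficiently many shifts of any nonzero $g$ in Feichtinger's algebra $M^1(\R^d)$ will do. For a single window in $M^1(\R^d)$, a frame requires $\Dens(\L)>1$ and a Riesz sequence requires $\Dens(\L)<1$ \cite{GOCR}. The best possible answer would therefore be
\begin{equation}
\tag{D}\label{D}
\begin{aligned}
\G(g,\L)\text{ is a frame}&\iff\Dens(\L)>1,\\
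\G(g,\L)\text{ is a Riesz sequence}&\iff\Dens(\L)<1.
\end{aligned}
\end{equation}

Criteria of this strength are known for few windows (see \cite{Mystery}). When $d=1$, density decides the frame property for the Gaussian \cite{Lyu,SW}, and on rectangular lattices for totally positive functions \cite{GS,GRS,DGLST} and certain rational functions \cite{BKL}. Already for odd windows there are bad lattices of density greater than one \cite{LN}. When $d>1$ there are such lattices on which no window in $M^1(\R^d)$ gives a frame \cite{DLT}. Even for Gaussians, the criteria in \cite{GL,LW} need either a special lattice or a density well above one. For a general window, Balan, Casazza and Landau \cite{BCL} showed that a frame can be thinned to density $1+\eps$, but the resulting set has no particular structure. For aperiodic sets, Matusiak \cite{Mat} developed a duality theory, and Liu, Ma and Zheng \cite{LMZ} characterized by density the existence of what they call full Gabor frames. In the latter work the windows are produced by the proof and cannot be prescribed.

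We write points of $\R^{2d}\times\R$ as $\la=(\la_1,\la_2)$, and let $p_1,p_2$ be the two projections. A lattice $L\subset\R^{2d}\times\R$ is \textbf{irreducible} if both projections are injective on $L$ and map it to dense subgroups. If $\Gamma$ is a coset of such a lattice and $I$ is a bounded interval of positive length, then
$$\L(\Gamma,I)=\{\la_1 : \la\in\Gamma,\ \la_2\in I\}$$
is a \textbf{simple quasicrystal}. Its density is $|I|/\vol(L)$. Our main result places no restriction on the window beyond $g\in M^1(\R^d)$.

\begin{theorem}
\label{generic}
Let $d\geq1$ and let $g\in M^1(\R^d)$ be nonzero. There is a dense $G_\delta$ set of irreducible lattices $L$ such that \eqref{D} holds for every simple quasicrystal obtained from $L$.
\end{theorem}

\noindent By Baire's theorem, a single quasicrystal of density $1+\eps$ then gives a frame for all the windows in any countable family, for instance all Hermite functions and all B-splines. No simple quasicrystal works for all Schwartz windows (Proposition \ref{exception}), so the exceptional set has to depend on $g$. For better windows we can say more about it.

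\begin{theorem}
\label{gaussian}
Let $d\ge 1$.
\begin{enumerate}
\item[(a)] If $g(t)=e^{-\pi t\cdot Mt}$, where $M$ is complex symmetric with positive definite real part, then \eqref{D} holds for every simple quasicrystal.
\item[(b)] If $g\neq0$ has Gaussian decay in the time-frequency plane, for instance if $g$ is a Hermite function, then for almost every $L$, \eqref{D} holds for every simple quasicrystal obtained from $L$.
\end{enumerate}
\end{theorem}

We pass from Gaussians to arbitrary windows through quasicrystals which are subsets of lattices. For these we obtain an almost everywhere statement for all windows. We identify $\R^{2d}$ with $\C^d$, and write $\T=\R/\Z$ and $\phi(t)=2^{d/4}e^{-\pi|t|^2}$.

\begin{theorem}
\label{subsets}
Let $\L_0\subset\Q^{2d}$ be a lattice for which $\G(\phi,\L_0)$ is a frame, let $\alpha:\L_0\to\T$ be an injective homomorphism, and let $g\in M^1(\R^d)$ be nonzero. For almost every angle $\theta$ such that $\G(g,e^{i\theta}\L_0)$ is a frame, and for every arc $I\subset\T$, \eqref{D} holds for
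$$\L=e^{i\theta}\{z\in\L_0 : \alpha(z)\in I\}.$$
\end{theorem}

\noindent Both frame hypotheses hold, for all $\theta$, if $\L_0=n^{-1}\Z^{2d}$ and $n$ is large.

In Section \ref{prelim} we reduce \eqref{D} to two uniqueness statements. In Section \ref{gaussians} we prove Theorem \ref{gaussian}. When the density exceeds one, a dimension count gives very accurate linear relations among the vectors $\pi(z)g$. After weighting by a suitable exponential, one term of such a relation dominates the rest. This forces a function which vanishes on the quasicrystal to vanish on all of $p_1(\Gamma)$. In Section \ref{arbitrary} we prove Theorems \ref{subsets} and \ref{generic}. We join the rotations of $g$ to the Gaussian by a holomorphic disc, and subharmonicity carries a statement about von Neumann dimension from the center of the disc to its boundary. We then show that an arbitrarily small change of the arc $I$ turns this statement into a frame bound. Section \ref{module} treats multiwindow frames and the module $\mathcal{H}_\L$.

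\section{Preliminaries}
\label{prelim}

\subsection{Simple Quasicrystals}

We parametrize lattices as $L=S\Z^{2d+1}$ with $S\in GL_{2d+1}(\R)$, which gives them a topology and a notion of null set. A lattice is irreducible exactly when no nonzero vector of $L$ or of its dual $L^*$ is killed by $p_1$ or $p_2$. Thus the irreducible lattices form a dense $G_\delta$ set of full measure.

For a coset $\Gamma$ of an arbitrary lattice we put $\Gamma_I=\{\la\in\Gamma:\la_2\in I\}$ and $\L(\Gamma,I)=p_1(\Gamma_I)$. This set is \textbf{relatively separated}: it has a bounded number of points in each unit cube. The bound, counted with multiplicity, is uniform in $\Gamma$ and locally uniform in $L$. Let $B_R$ be the ball of radius $R$ in $\R^{2d}$. If $p_2$ is injective on $L$, then $p_2(L)$ is dense, and equidistribution \cite{Mey} gives
\begin{equation}
\label{count}
\#\{\la\in\Gamma_I:\la_1\in z+B_R\}=\Big(\frac{|I|}{\vol(L)}+o(1)\Big)|B_R|
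\end{equation}
uniformly in $z$. The \textbf{hole} of a set $\L$ is $\sup_z\operatorname{dist}(z,\L)$. If $p_1(L)$ is dense, the flow along the last coordinate on $\R^{2d+1}/L$ is minimal. In that case the hole of $\L(\Gamma,[0,B])$ tends to zero as $B\to\infty$, uniformly in $\Gamma$.

\subsection{Time-Frequency Analysis}

The facts below can be found in \cite{Gro}. We call a complex number of modulus one a \textbf{phase}; thus $\pi(z)\pi(w)$ is a phase times $\pi(z+w)$. We write $V_gf(z)=\langle f,\pi(z)g\rangle$, and give the modulation space $M^p=M^p(\R^d)$ the norm $\|V_\phi f\|_p$. Time-frequency shifts are isometries of $M^p$ and act continuously on $M^1$, whose dual is $M^\infty$. For $0\neq g\in M^1$, the expression $\|V_gf\|_\infty$ is an equivalent norm on $M^\infty$, and
\begin{equation}
\label{conv}
V_gf(z)=\int V_\phi f(z+w)\,k_z(w)\,dw,\qquad\text{where } |k_z|=|V_\phi g|
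\end{equation}
and $k_z$ does not depend on $f$. If $g,h\in M^1$, then the suprema of $|V_gh|$ over the integer unit cubes are summable. We say that $g$ has \textbf{Gaussian decay} if $|V_\phi g(z)|\leq Ce^{-b|z|^2}$ for some $b>0$.

\begin{theorem}[Gr\"ochenig, Ortega-Cerd\`a and Romero \cite{GOCR}]
\label{gocr}
Let $0\neq g\in M^1$ and let $\L$ be relatively separated.
\begin{enumerate}
\item[(a)] $\G(g,\L)$ is a frame if and only if, for some $A$, $\|V_gf\|_\infty\leq A\sup_\L|V_gf|$ for all $f\in M^\infty$.
\item[(b)] It is a Riesz sequence if and only if, for some $A$, $\|c\|_\infty\leq A\|\sum c_z\pi(z)g\|_{M^\infty}$ for all $c\in\ell^\infty(\L)$.
\item[(c)] If it is a frame, the lower Beurling density of $\L$ is greater than $1$. If it is a Riesz sequence, the upper Beurling density is less than $1$.
\end{enumerate}
\end{theorem}

\noindent We have $\big||V_gf(z+w)|-|V_gf(z)|\big|\leq\|f\|_{M^\infty}\|\pi(w)g-g\|_{M^1}$. So the inequality in (a) holds whenever the hole of $\L$ is smaller than a constant depending only on $g$.

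We identify $(x,\omega)$ with $z=x-i\omega\in\C^d$. Then
$$V_\phi f(z)=e^{-\pi ix\cdot\omega}\,\Phi(z)\,e^{-\pi|z|^2/2},$$
where the entire function $\Phi$ is the \textbf{Bargmann transform} of $f$. For $\beta>0$ we put
$$\|\Phi\|_\beta=\sup_z|\Phi(z)|e^{-\beta|z|^2/2}.$$
The Bargmann transform identifies $M^\infty$ with the entire functions satisfying $\|\Phi\|_\pi<\infty$. Up to a phase, it takes $\pi(w)$ to the operator $\Phi(z)\mapsto e^{\pi z\cdot\bar w-\pi|w|^2/2}\Phi(z-w)$.

\subsection{Sharp Lattices}

Fix $0\neq g\in M^1$. The lattices in this subsection need not be irreducible.

\begin{definition}
Let $L$ be a lattice and $\ell>0$.
\begin{enumerate}
\item $(L,\ell)$ is \textbf{sampling} if, for every coset $\Gamma$ of $L$, the only $f\in M^\infty$ with $V_gf=0$ on $\L(\Gamma,[0,\ell])$ is $f=0$.
\item $(L,\ell)$ is \textbf{independent} if, for every coset $\Gamma$, the only $c\in\ell^\infty(\Gamma_{[0,\ell]})$ with $\sum c_\la\pi(\la_1)g=0$ is $c=0$.
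\item $L$ is \textbf{sharp} for $g$ if $(L,\ell)$ is sampling for all $\ell>\vol(L)$ and independent for all $\ell<\vol(L)$.
\end{enumerate}
\end{definition}

\noindent Since all cosets are allowed, $[0,\ell]$ may be replaced by any compact interval of the same length. The next lemma is Beurling's method of weak limits, as used in \cite{GOCR}.

\begin{lemma}
\label{compact}
If $(L,\ell)$ is sampling and $\ell'>\ell$, then there is $A$ such that
$$\|V_gf\|_\infty\leq A\sup_{\L(\Gamma,[0,\ell'])}|V_gf|\qquad(f\in M^\infty)$$
for all cosets $\Gamma$ of all lattices near $L$. If $(L,\ell)$ is independent, then there is $A$ such that $\|c\|_\infty\leq A\|\sum c_\la\pi(\la_1)g\|_{M^\infty}$ for all such $\Gamma$ and all $c\in\ell^\infty(\Gamma_{[0,\ell]})$.
\end{lemma}

\begin{proof}
If the first claim fails, there are cosets $\Gamma_n$ of lattices $L_n\to L$, and $f_n$ with $\|V_gf_n\|_\infty=1$, for which the supremum tends to $0$. After shifting $f_n$ and $\Gamma_n$ we may assume $|V_gf_n(0)|\geq1/2$. Write $\Gamma_n=S_n(\Z^{2d+1}+v_n)$ with $S_n$ convergent and $v_n$ bounded. Along a subsequence $\Gamma_n$ converges to a coset $\Gamma$ of $L$, and $f_n$ converges weak-$*$ to some $f$. Then $V_gf_n\to V_gf$ locally uniformly. Thus $f\neq0$ and $V_gf$ vanishes on $\L(\Gamma,(0,\ell'))$, a contradiction.

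If the second claim fails, we get $c^n$ on $(\Gamma_n)_{[0,\ell]}$ of norm one whose sums tend to $0$ in $M^\infty$. After a shift we may assume $|c^n_\la|\geq1/2$ at a point with $\la_1=0$. Index $c^n$ by $\Z^{2d+1}$ as above, and pass to a pointwise limit $c$. It is nonzero and supported in $\Gamma_{[0,\ell]}$. For $h\in M^1$ the series $\sum c^n_\la\langle\pi(\la_1)g,h\rangle$ have uniformly small tails. Hence $\sum c_\la\pi(\la_1)g=0$, again a contradiction.
\end{proof}

\begin{proposition}
\label{sharp}
The sharp lattices for $g$ form a $G_\delta$ set. If $L$ is sharp, then $\G(g,\L(\Gamma,I))$ is a frame whenever $|I|>\vol(L)$. If $L$ is also irreducible, then \eqref{D} holds for every simple quasicrystal obtained from $L$.
\end{proposition}

\begin{proof}
For $k\geq2$ let $O_k$ be the interior of the set of lattices $L$ for which $(L,(1+\frac1k)\vol(L))$ is sampling and $(L,(1-\frac1k)\vol(L))$ is independent. By Lemma \ref{compact}, the set of sharp lattices is $\bigcap_kO_k$. The other claims follow from Lemma \ref{compact}, Theorem \ref{gocr} and \eqref{count}.
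\end{proof}

\section{Gabor Frames with Gaussian Windows}
\label{gaussians}

\subsection{Dominant Terms}

Let $c$ be a function on $L$, let $\xi\in\R^{2d+1}$, and suppose that $Z(\xi)=\sum_\la|c_\la|e^{\xi\cdot\la}$ is finite and nonzero. We call $\nu\in L$ a \textbf{$t$-dominant point} of $c$ at $\xi$ if $|c_\nu|e^{\xi\cdot\nu}\geq tZ(\xi)$. In the theory of amoebas this property is called lopsidedness \cite{Pur}. We find dominant points with a variance argument of the kind Rosenbloom \cite{Ros} introduced in Wiman--Valiron theory.

\begin{lemma}
\label{dominant}
Suppose $p_2$ is injective on $L$. Fix $\eta,\eta',B>0$ and let
$$\Xi_R=[-\eta'R,\eta'R]^{2d}\times[\eta R^2,2\eta R^2].$$
Let $c\neq0$ be supported in $\{\la\in L:|\la_1|\leq R,\ |\la_2|\leq B\}$. Then the proportion of $\xi\in\Xi_R$ at which $c$ has a $\frac34$-dominant point tends to $1$ as $R\to\infty$, uniformly in $c$. The same is true for $-\Xi_R$.
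\end{lemma}

\begin{proof}
Consider the probability measure $P_\xi(\la)=|c_\la|e^{\xi\cdot\la}/Z(\xi)$ on $L$. The mean and variance of the $j$th coordinate are $\partial_j\log Z$ and $\partial_j^2\log Z$. The mean is at most $R$ in absolute value for $j\leq2d$, and at most $B$ for the last coordinate. Integrating in $\xi_j$, we see that the average of the variance over $\Xi_R$ is at most $1/\eta'$ for $j\leq2d$, and at most $2B/(\eta R^2)$ for the last coordinate.

Let $q_R(\la)=|\la_1|^2+R^2\la_2^2$, and let $\la,\la'$ be independent with law $P_\xi$. The expectation of $q_R(\la-\la')$, averaged over $\Xi_R$, is then at most $C=4d/\eta'+4B/\eta$. Since $L$ is discrete and $p_2$ is injective on it, $m_R=\min_{0\neq\la\in L}q_R(\la)$ tends to infinity. The probability that $\la\neq\la'$ is at least $1-\max P_\xi$. So the average of $1-\max P_\xi$ is at most $C/m_R$, and Markov's inequality finishes the proof.
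\end{proof}

A relation with a dominant point can be solved for that point, in the following sense.

\begin{lemma}
\label{solve}
Let $\nu$ be a $\frac23$-dominant point of $c$ at $\xi$. Let $u\geq0$ be a function on a coset $\Gamma$ of $L$ such that $u(\mu)e^{-\xi\cdot\mu}$ is bounded. Suppose that for every $\mu\in\Gamma$ there are phases $\vartheta_\la$ with
\begin{equation}
\label{relation}
\Big|\sum_{\la\in L}\vartheta_\la c_\la u(\mu+\la)\Big|\leq\eps.
\end{equation}
If $u(\mu^0)>0$, then there is $\mu^*\in\Gamma$ with
$$u(\mu^*)\geq\tfrac34u(\mu^0)e^{\xi\cdot(\mu^*-\mu^0)}\qquad\text{and}\qquad|c_\nu|\,u(\mu^*)\leq3\eps.$$
\end{lemma}

\begin{proof}
Let $M=\sup u(\mu)e^{-\xi\cdot\mu}$, and choose $\mu^*$ where this function is at least $\frac34M$. This gives the first inequality. For $\mu=\mu^*-\nu$ we have
$$\sum_{\la\neq\nu}|c_\la|u(\mu+\la)\leq Me^{\xi\cdot\mu}\sum_{\la\neq\nu}|c_\la|e^{\xi\cdot\la}\leq\tfrac12|c_\nu|Me^{\xi\cdot\mu^*}\leq\tfrac23|c_\nu|u(\mu^*).$$
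The second inequality now follows from \eqref{relation}.
\end{proof}

\subsection{Proof that Every Simple Quasicrystal Works for Gaussians}

Our relations will come from approximating entire functions by polynomials. Let $\mathcal{E}_{\beta,r}$ be the space of polynomials on $\C^d$ of degree less than $n=\lceil\beta r^2\rceil$. As $r\to\infty$,
\begin{equation}
\label{dim}
\dim\mathcal{E}_{\beta,r}=\big((\beta/\pi)^d+o(1)\big)|B_r|.
\end{equation}

\begin{lemma}
\label{taylor}
Given $\beta>0$ and $\gamma>1$, there is $\kappa>0$ such that the following hold for large $r$ and all entire $\Psi$ with $\|\Psi\|_\beta\leq1$.
\begin{enumerate}
\item[(a)] The Taylor polynomial $T\in\mathcal{E}_{\beta,r}$ of $\Psi$ satisfies $|\Psi(z)-T(z)|e^{-\beta|z|^2/2}\leq e^{-\kappa r^2}$ for $|z|\leq r/\gamma$.
\item[(b)] If $\Psi\in\mathcal{E}_{\beta,r}$, then $|\Psi(z)|e^{-\beta|z|^2/2}\leq e^{-\kappa|z|^2}$ for $|z|\geq\gamma r$.
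\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=|z|/r$ and $h(t)=(t^2-1)/2-\log t$. We work on the complex line through $z$. By Cauchy's estimate, the homogeneous part of $\Psi$ of degree $k$ is at most $t^ke^{\beta r^2/2}$ at $z$. Summing over $k\geq n$, the left side of (a) is at most $e^{-\beta r^2h(t)}/(1-t)$, and $h(t)\geq h(1/\gamma)>0$. In (b), the maximum principle outside the circle of radius $r$ gives $|\Psi(z)|\leq t^{n-1}e^{\beta r^2/2}$. So the left side is at most $e^{-\beta r^2h(t)}$, and $h(t)/t^2$ has a positive lower bound for $t\geq\gamma$.
\end{proof}

\begin{definition}
$L$ has \textbf{$\beta$-relations of length $\ell$} if there are $\kappa>0$ and a compact interval $J$ of length $\ell$ with the following property. For every large $R$ there is a function $c$ supported in $\{\la\in L_J:|\la_1|\leq R\}$, with $\|c\|_1=1$, such that for all entire $\Psi$
$$\Big|\sum_\la c_\la\Psi(\la_1)e^{-\beta|\la_1|^2/2}\Big|\leq e^{-\kappa R^2}\|\Psi\|_\beta.$$
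\end{definition}

\begin{proposition}
\label{propagate}
Suppose $p_2$ is injective on $L$ and $L$ has $\beta$-relations of length $\ell$. Let $\Gamma$ be a coset of $L$, and let $\Phi$ be entire with $\|\Phi\|_{\beta_0}<\infty$ for some $\beta_0<\beta$. If $\Phi$ vanishes on $\L(\Gamma,I)$ for a compact interval $I$ of length $\ell$, then it vanishes on all of $p_1(\Gamma)$.
\end{proposition}

\begin{proof}
We may assume $I=[-\ell,0]$ and $\|\Phi\|_\beta\leq1$. Define $u$ on $\Gamma$ by $u(\mu)=|\Phi(\mu_1)|e^{-\beta|\mu_1|^2/2}$ if $\mu_2>0$, and $u(\mu)=0$ otherwise. It suffices to show $u=0$, since reflecting the last coordinate then handles $\mu_2<-\ell$. With $b=(\beta-\beta_0)/2$ we have
\begin{equation}
\label{decay}
u(\mu)\leq\|\Phi\|_{\beta_0}e^{-b|\mu_1|^2}.
\end{equation}

Let $c$ be the relation at radius $R$. We claim that \eqref{relation} holds with $\eps=e^{-\kappa R^2}$. Fix $\mu$. The last coordinates of the points $\mu+\la$ with $c_\la\neq0$ lie in an interval of length $\ell$. If none of them is positive, the sum in \eqref{relation} is zero. Otherwise they all exceed $-\ell$, so $u$ agrees with $|\Phi|e^{-\beta|\cdot|^2/2}$ at all these points. In this case we apply the relation to
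$$\Psi(z)=\Phi(z+\mu_1)e^{-\beta z\cdot\bar\mu_1-\beta|\mu_1|^2/2},$$
which satisfies $|\Psi(z)|e^{-\beta|z|^2/2}=|\Phi(z+\mu_1)|e^{-\beta|z+\mu_1|^2/2}$. This proves the claim.

Suppose $u(\mu^0)>0$. Take $\eta=\eta'$ small in Lemma \ref{dominant}. For large $R$ there is $\xi\in\Xi_R$ at which $c$ has a $\frac34$-dominant point $\nu$. Below, $C$ does not depend on $\eta$ or $R$. Since $\|c\|_1=1$, we have $|c_\nu|\geq\frac34e^{-C\eta R^2}$. The last coordinate of $\xi$ is positive, so \eqref{decay} shows that $u(\mu)e^{-\xi\cdot\mu}$ is bounded. Lemma \ref{solve} gives a point $\mu^*$, necessarily with $\mu_2^*>0$, such that
$$u(\mu^*)\geq\tfrac34u(\mu^0)e^{-C\eta R(R+|\mu_1^*|)}.$$
If $2C\eta<b$ and $R$ is large, comparison with \eqref{decay} forces $|\mu_1^*|\leq R$. The second inequality of Lemma \ref{solve} now gives
$$\tfrac9{16}u(\mu^0)e^{-3C\eta R^2}\leq3e^{-\kappa R^2}.$$
This is false for large $R$ if $3C\eta<\kappa$.
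\end{proof}

We will need the next result for some lattices which are not irreducible.

\begin{theorem}
\label{gaussgeneral}
Suppose $p_2$ is injective on $L$, and $(L,B)$ is sampling for $\phi$ for some $B$. Then $L$ is sharp for $\phi$.
\end{theorem}

\begin{proof}
By hypothesis, an entire function with $\|\Phi\|_\pi<\infty$ which vanishes on some $p_1(\Gamma)$ is zero.

Let $\ell>\vol(L)$. Choose $\beta>\pi$ and $\gamma>1$ with $(\beta/\pi)^d\gamma^{2d}<\ell/\vol(L)$. By \eqref{count} and \eqref{dim}, for large $R$ the set $\{\la\in L_{[0,\ell]}:|\la_1|\leq R\}$ has more than $\dim\mathcal{E}_{\beta,\gamma R}$ points. So there is $c$ on this set with $\|c\|_1=1$ and $\sum c_\la T(\la_1)e^{-\beta|\la_1|^2/2}=0$ for all $T\in\mathcal{E}_{\beta,\gamma R}$. By Lemma \ref{taylor}(a), $L$ has $\beta$-relations of length $\ell$. Proposition \ref{propagate} with $\beta_0=\pi$ shows that $(L,\ell)$ is sampling.

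Now let $\ell<\vol(L)$, and suppose $(L,\ell)$ is not independent. After a shift, we have a nonzero bounded relation $\sum c_\la\pi(\la_1)\phi=0$ on $L_J$, where $|J|=\ell$. Choose $\beta_0<\beta<\pi$ with $\ell<(\beta_0/\pi)^d\vol(L)$. Every $\Psi$ with $\|\Psi\|_\beta<\infty$ is the Bargmann transform of an element of $M^1$. Pairing the relation with this element gives
$$\sum_{\la\in L_J}c'_\la\Psi(\la_1)e^{-\beta|\la_1|^2/2}=0,\qquad|c'_\la|=|c_\la|e^{-(\pi-\beta)|\la_1|^2/2},$$
where $c'$ does not depend on $\Psi$. Truncating $c'$ to $|\la_1|\leq R$ and normalizing, we see that $L$ has $\beta$-relations of length $\ell$.

Let $t=(\beta_0/\pi)^{1/2}$ and $L'=\{(t\la_1,\la_2):\la\in L\}$. If $\|\Phi\|_\pi<\infty$ then $\|\Phi(t\,\cdot)\|_{\beta_0}<\infty$, so Proposition \ref{propagate} shows that $(L',\ell)$ is sampling. But $\ell<\vol(L')$. Thus Lemma \ref{compact} and Theorem \ref{gocr}(a) give a frame of density less than one, contrary to Theorem \ref{gocr}(c).
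\end{proof}

\begin{proof}[Proof of Theorem \ref{gaussian}(a)]
An irreducible lattice satisfies the hypotheses of Theorem \ref{gaussgeneral}, since the hole of $\L(\Gamma,[0,B])$ is small for large $B$. Proposition \ref{sharp} then gives the result for $\phi$. Any other Gaussian is a multiple of the image of $\phi$ under a metaplectic operator. The corresponding symplectic map takes simple quasicrystals to simple quasicrystals of the same density.
\end{proof}

\subsection{Windows with Gaussian Decay}

For other windows we cannot vary $\beta$, so we lose the decay \eqref{decay}. We can then use only weights $\xi$ of the form $(0,y)$. We arrange this by shearing the lattice. For $s\in\R^{2d}$ let $L^s$ be the image of $L$ under $(\la_1,\la_2)\mapsto(\la_1,\la_2+s\cdot\la_1)$, and use this map to regard functions on $L$ as functions on $L^s$. A dominant point at $(ys,y)$ on $L$ is the same as a dominant point at $(0,y)$ on $L^s$.

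Fix $\eta,\delta>0$, and suppose that for each large $R$ we are given a function $c$ as in Lemma \ref{dominant}. Apply that lemma with $\eta'=\eta\delta/(2d)$, and use Fubini's theorem. We obtain $y\in[\eta R^2,2\eta R^2]$ and the cube $K_R=[-\eta'R/y,\eta'R/y]^{2d}$, with the following properties:
\begin{enumerate}
\item[(i)] $|s\cdot\la_1|\leq\delta$ whenever $s\in K_R$ and $|\la_1|\leq R$;
\item[(ii)] the proportion of $s\in K_R$ for which $c$ has a $\frac34$-dominant point at $(0,y)$ on $L^s$ tends to $1$.
\end{enumerate}
We may equally well ask for $(0,-y)$ in (ii).

\begin{proposition}
\label{shears}
Let $g\neq0$ have Gaussian decay, let $L$ be irreducible, and let $\ell\neq\vol(L)$. Call $s$ good if $(L^s,\ell)$ is sampling (when $\ell>\vol(L)$) or independent (when $\ell<\vol(L)$). There are cubes centered at $0$ and shrinking to $0$ in which the proportion of good $s$ tends to $1$.
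\end{proposition}

\begin{proof}
By Lemma \ref{compact} there are $A,B$ such that, for all small $s$ and all cosets $\Gamma$ of $L^s$,
\begin{equation}
\label{big}
\|V_gf\|_\infty=1\quad\Longrightarrow\quad|V_gf(\mu^0_1)|\geq1/A\ \text{ for some }\mu^0\in\Gamma_{[0,B]}.
\end{equation}
The constants $\kappa>0$ below do not depend on $\eta$ or $R$.

\emph{The case $\ell>\vol(L)$.} Choose $\delta>0$ and $\gamma>1$ with $\gamma^{4d}\vol(L)<\ell-2\delta$. Let $|z|\leq R$ and $\|V_gf\|_\infty\leq1$. In \eqref{conv}, discard the region $|w|>(\gamma-1)R$. On the rest, replace the Bargmann transform of $f$ by its Taylor polynomial $T\in\mathcal{E}_{\pi,\gamma^2R}$. By Gaussian decay and Lemma \ref{taylor}(a), $V_gf(z)$ is within $e^{-\kappa R^2}$ of a linear functional of $T$. Comparing \eqref{count} and \eqref{dim} as before, we find $c$ supported in $\{\la\in L_{[\delta,\ell-\delta]}:|\la_1|\leq R\}$ with $\|c\|_1=1$ and
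$$\Big|\sum c_\la V_gf(\la_1)\Big|\leq e^{-\kappa R^2}\|V_gf\|_\infty\qquad(f\in M^\infty).$$

Let $s\in K_R$ be as in (ii), with dominant point $\nu$. By (i), $c$ is supported in $L^s_{[0,\ell]}$, so $|c_\nu|\geq\frac34e^{-y\ell}$. If $s$ is not good, there are a coset $\Gamma$ of $L^s$ and $f$ with $\|V_gf\|_\infty=1$ such that $V_gf$ vanishes on $\L(\Gamma,[-\ell,0])$. Put $u(\mu)=|V_gf(\mu_1)|$ for $\mu_2>0$ and $u(\mu)=0$ otherwise. As in Proposition \ref{propagate}, applying $c$ to $\pi(\mu_1)^*f$ gives \eqref{relation} with $\eps=e^{-\kappa R^2}$. Lemma \ref{solve}, with $\xi=(0,y)$ and $\mu^0$ from \eqref{big}, yields
$$\tfrac9{16}A^{-1}e^{-y(B+\ell)}\leq3e^{-\kappa R^2}.$$
Since $y\leq2\eta R^2$, this is false when $\eta$ is small and $R$ is large.

\emph{The case $\ell<\vol(L)$.} Here we exchange the roles of the relation and the function. Choose $\delta>0$ and $\gamma>1$ with $\gamma^{4d}(\ell+2\delta)<\vol(L)$, and let $J=[-\ell-2\delta,0]$. By \eqref{count} and \eqref{dim} there is $f$, with Bargmann transform in $\mathcal{E}_{\pi,R/\gamma^2}$, such that $F=V_gf$ vanishes on $\L(L,J)\cap B_R$ and $\|F\|_\infty=1$. By Lemma \ref{taylor}(b) and \eqref{conv},
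\begin{equation}
\label{tail}
|F(z)|\leq e^{-\kappa|z|^2}\qquad\text{for }|z|\geq R.
\end{equation}
Define $c$ on $L$ by $c_\la=F(\la_1)$ if $|\la_1|\leq R$ and $\la_2>0$, and $c_\la=0$ otherwise. By \eqref{big} and \eqref{tail}, $|c_\la|\geq1/A$ somewhere on $L_{[0,B]}$.

Apply (ii), with $\xi=(0,-y)$, to the restriction of $c$ to $\la_2\leq B+2\delta+1$, and take $s$ as there. On $L^s$ this restriction contributes at least $A^{-1}e^{-y(B+\delta)}$ to $Z(\xi)$. The rest of $c$ contributes at most $CR^{2d}e^{-y(B+\delta+1)}$. So for large $R$ the whole function $c$ has a $\frac23$-dominant point $\nu$. Its last coordinate in $L^s$ exceeds $-\delta$, so $|c_\nu|\geq\frac23A^{-1}e^{-y(B+2\delta)}$.

If $s$ is not good, there is a relation $\sum a_\mu\pi(\mu_1)g=0$ with $\|a\|_\infty=1$, supported in $\Gamma_{[0,\ell]}$ for a coset $\Gamma$ of $L^s$. Let $u=|a|$. Pairing the relation with $\pi(\mu_1)f$, for any $\mu\in\Gamma$, gives
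$$\sum_{\la\in L^s}\vartheta_\la F(\la_1)u(\mu+\la)=0$$
with phases $\vartheta_\la$. By \eqref{tail}, the terms with $|\la_1|>R$ contribute at most $\eps=e^{-\kappa R^2/2}$. By (i), every other nonzero term either lies in the support of $c$ and has last coordinate greater than $-\delta$, or has last coordinate less than $-\ell-\delta$. Since $u$ is supported in $\Gamma_{[0,\ell]}$, terms of both kinds cannot occur for the same $\mu$. Thus \eqref{relation} holds. Lemma \ref{solve}, at a point where $u(\mu^0)\geq\frac12$, yields
$$\tfrac14A^{-1}e^{-y(B+2\delta+\ell)}\leq3e^{-\kappa R^2/2},$$
which is again false when $\eta$ is small and $R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gaussian}(b)]
Let $L$ be irreducible. Then $L^s$ is irreducible for almost every $s$, and $(L^s)^{s'}=L^{s+s'}$. By Proposition \ref{shears}, almost no $s$ is a point of outer density one for the set of shears which are not good. By Lebesgue's density theorem this set is null. Letting $\ell$ run through the rationals, we find that $L^s$ is sharp for almost every $s$. The sharp lattices form a Borel set and shears preserve Haar measure, so by Fubini's theorem almost every lattice is sharp. Now apply Proposition \ref{sharp}.
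\end{proof}

\section{Gabor Frames with Arbitrary Windows}
\label{arbitrary}

\subsection{The $C^*$-Algebra of a Lattice Subset}
\label{algebra}

Let $\L_0$ and $\alpha$ be as in Theorem \ref{subsets}. We identify $\L_0$ with $\Z^m$, where $m=2d$, and write $\alpha(n)=\alpha\cdot n$ with $\alpha\in\T^m$. Injectivity means that translation by $\alpha$ on $\T^m$ is uniquely ergodic.

For $h\in M^1$ let $C_h:L^2(\R^d)\to\ell^2(\L_0)$ be the operator $f\mapsto V_hf|_{\L_0}$. The matrix entry of $C_hC_{h'}^*$ at $z=(x,\omega)$, $z'=(x',\omega')$ is $e^{-2\pi ix'\cdot(\omega-\omega')}V_hh'(z-z')$. Since $\L_0$ is rational, there is an integer $q$ such that all these matrices commute with translation by $q\Z^m$. Since $V_hh'$ is summable on $\L_0$, they lie in the norm closure $\mathcal{P}$ of the finite range operators with this periodicity.

Let $e_x$ be multiplication by $e^{2\pi ix\cdot n}$, for $x\in\T^m$. For $a\in\mathcal{P}$ of finite range, let $a(x)$ be the matrix by which $e_{-x}ae_x$ acts on the space $\C^{q^m}$ of $q\Z^m$-periodic sequences. By Floquet theory, this extends to an embedding of $\mathcal{P}$ in $C(\T^m,M_{q^m}(\C))$. With $U=e_\alpha$ we have $(U^{-1}aU)(x)=a(x+\alpha)$.

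Let $\mathcal{B}$ be the $C^*$-algebra on $\ell^2(\L_0)$ generated by $\mathcal{P}$ and $U$. Conjugation by the translations in $q\Z^m$ fixes $\mathcal{P}$ and multiplies $U$ by a dense set of phases. By continuity there is a circle action on $\mathcal{B}$ which fixes $\mathcal{P}$ and rotates $U$. Hence $\mathcal{B}$ is the crossed product $\mathcal{P}\rtimes\Z$. It therefore has a faithful family of representations $\rho_x$, $x\in\T^m$, on $\ell^2(\Z,\C^{q^m})$, given by
$$\rho_x(a)v(k)=a(x+k\alpha)v(k),\qquad\rho_x(U)v(k)=v(k-1).$$
Passing to these representations is a form of Aubry duality. It plays the part of the duality argument in \cite{MM}.

Let $\mathbb{E}:\mathcal{B}\to\mathcal{P}$ be the canonical expectation. Then $\tau(a)=q^{-m}\int\Tr\mathbb{E}(a)(x)\,dx$ is a tracial state, and on $\mathcal{P}$ it is the mean of the diagonal entries. The $k$th diagonal block of $\rho_x(a)$ is $\mathbb{E}(a)(x+k\alpha)$. By unique ergodicity, for \emph{every} $x$ we have
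\begin{equation}
\label{trace}
\tau(a)=\lim_{M\to\infty}\frac{1}{2Mq^m}\Tr\big(1_{[-M,M]}\rho_x(a)\big).
\end{equation}

Let $\mathcal{M}$ be the von Neumann algebra generated by $\mathcal{B}$ in the GNS representation of $\tau$. For an arc $J\subset\T$, let $E_J\in\mathcal{M}$ be the spectral projection of $U$ for $e^{2\pi iJ}$. Since $\tau(U^k)=0$ for $k\neq0$, we have $\tau(E_J)=|J|$. We write $\rk(a)$ for the trace of the range projection of $a$. For projections $Q,E\in\mathcal{M}$,
\begin{equation}
\label{rank}
\rk(QE)=\tau(Q)-\tau(Q\wedge(1-E))=\tau(E)-\tau(E\wedge(1-Q)).
\end{equation}

\subsection{From Dimensions to Frame Bounds}

Two subspaces with trivial intersection need not be at a positive angle. In our situation, a small change of the arc is enough to make the angle positive.

\begin{proposition}
\label{angle}
Let $Q\in\mathcal{P}$ be a projection, let $J\neq\T$ be a closed arc, and let $J'$ be an arc containing $J$ in its interior. If $Q\wedge E_{J'}=0$ in $\mathcal{M}$, then there is $c>0$ such that
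$$\sum_{\alpha(n)\notin J}|v(n)|^2\geq c\|v\|^2\qquad\text{for all }v\in Q\,\ell^2(\L_0).$$
\end{proposition}

\begin{proof}
Write $J_\delta$ for the closed $\delta$-neighborhood of $J$, and choose $\delta$ so that $J_{3\delta}$ is a proper arc contained in $J'$. We say that $v\in\ell^2(\Z,\C^{q^m})$ has \emph{spectrum} in an arc if $v(k)=\int\hat v(t)e^{-2\pi ikt}dt$ with $\hat v$ supported in that arc. These are the spectral subspaces of $\rho_x(U)$. Suppose that there is no such $c$.

\emph{Step 1: one exact solution.} Let $w:\T\to[0,1]$ be continuous and vanish exactly on $J$, and write $w(U)$ for multiplication by $w(\alpha(n))$. Then the positive element $w(U)+1-Q$ is not invertible in $\mathcal{B}$. Since the family $\rho_x$ is faithful and $w$ is bounded below off $J_\delta$, there are $x_n$ and unit vectors $v_n$ with spectrum in $J_\delta$ such that $\|\rho_{x_n}(1-Q)v_n\|\leq\eps_n$, where $0<\eps_n\to0$.

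Take a rapidly decreasing scalar sequence $\psi$ of norm one with spectrum in $[-\delta,\delta]$, and let $v_{n,j}(k)=\psi(k)v_n(k+j)$. These vectors have spectrum in $J_{2\delta}$, and $\sum_j\|v_{n,j}\|^2=1$. Moreover
$$\sum_j\Big(\|kv_{n,j}\|^2+\eps_n^{-2}\|\rho_{x_n+j\alpha}(1-Q)v_{n,j}\|^2\Big)\leq\|k\psi\|^2+1=:C.$$
So for some $j$ with $v_{n,j}\neq0$, the $j$th term is at most $C\|v_{n,j}\|^2$. After normalization these vectors lie in a compact set. Passing to a limit, we obtain $x\in\T^m$ and a unit vector $v$, with spectrum in $J_{2\delta}$, such that $\rho_x(Q)v=v$. Translating $v$ and $x$, we may assume $v(0)\neq0$.

\emph{Step 2: many solutions.} Lift $J_{3\delta}$ to an interval in $[-2,2]$. The Fourier integral then extends $v$ to an entire function. Let $R$ be a positive integer. For a polynomial $p$ of degree less than $R$ put
$$v_p(z)=p(z/R)\Big(\frac{\sin(\pi\delta z/R)}{\pi\delta z/R}\Big)^{2R}v(z).$$
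The scalar factor is in $L^2(\R)$ and has exponential type $2\pi\delta$. Thus $v_p$ has spectrum in $J_{3\delta}$, and its restriction to $\Z$ is fixed by $\rho_x(Q)$. Since $|J_{3\delta}|<1$, Plancherel's theorem gives $|v_p(z)|\leq e^{4\pi|z|}\|v_p\|_{\ell^2}$.

Normalize $p$ so that its largest coefficient has modulus one. Then its Mahler measure is at least $2^{-R}$. By subharmonicity of the logarithm of the remaining factors, the mean of $\log|v_p|$ over the circle $|z|=R$ is at least $\log(2^{-R}|v(0)|)$. Hence
$$\|v_p\|_{\ell^2}\geq(2e^{4\pi})^{-R}|v(0)|.$$
On the other hand, for $K\geq1$ and $|k|>KR$ we have $|v_p(k)|\leq R(\pi^2\delta^2K)^{-R}|v(k)|$. So we can choose an integer $K$, independent of $R$ and $p$, such that
$$\|1_{|k|>KR}\,v_p\|_{\ell^2}\leq\tfrac12\|v_p\|_{\ell^2}.$$
The vectors $v_p$ form a space of dimension $R$. Its orthogonal projection $\Pi_R$ therefore satisfies $\Tr(1_{[-KR,KR]}\Pi_R)\geq\frac34R$.

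\emph{Step 3: positive dimension.} Let $w'\geq0$ be continuous and vanish exactly on $J_{3\delta}$, and let $H=w'(U)+1-Q$. Then $\rho_x(H)\Pi_R=0$. With $f_\eps(t)=\max(1-t/\eps,0)$ we get $\rho_x(f_\eps(H))\geq\Pi_R$ for all $R$. Now \eqref{trace} gives
$$\tau(f_\eps(H))\geq\frac{3}{8Kq^m}\qquad\text{for all }\eps>0.$$
But as $\eps\to0$, the left side tends to $\tau(Q\wedge E_{J_{3\delta}})=0$.
\end{proof}

\subsection{Rotating the Window}

We now verify the hypothesis of Proposition \ref{angle}. The argument is a version of Herman's subharmonicity trick \cite{Her}, applied to a regularized Fuglede--Kadison determinant as in \cite{Bro}.

\begin{proof}[Proof of Theorem \ref{subsets}]
Replacing $g$ by $\pi(z)g$ changes every Gabor system only by a unitary operator and phases. So we may assume $\langle g,\phi\rangle\neq0$. Let $G$ be the Bargmann transform of $g$, and for $|\zeta|\leq1$ let $g_\zeta$ have Bargmann transform $G(\zeta z)$. Then $g_0=\langle g,\phi\rangle\phi$.

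The maps $g\mapsto g_{e^{i\theta}}$ are unitary on $L^2$ and form a strongly continuous group of isometries of $M^1$. They take $\pi(e^{i\theta}z)g$ to a phase times $\pi(z)g_{e^{i\theta}}$. So instead of $\G(g,e^{i\theta}\L)$ we may study $\G(g_{e^{i\theta}},\L)$, for $\L\subset\L_0$. Since $g_\zeta$ is the Poisson integral of its boundary values, $\zeta\mapsto g_\zeta\in M^1$ is continuous on the closed disc and holomorphic inside.

Let $\upsilon=\vol(\L_0)$, so that $\upsilon<1$ by Theorem \ref{gocr}(c). If $h\in M^1$ and $\G(h,\L_0)$ is a frame, then $C_hC_h^*$ has closed range, so its range projection $Q_h$ lies in $\mathcal{P}$. The diagonal entries of $Q_h$ all equal $\langle(C_h^*C_h)^{-1}h,h\rangle$, which is $\upsilon$ by the Wexler--Raz relations \cite{Gro}. Thus $\tau(Q_h)=\upsilon$.

Fix an arc $I'$ with $|I'|>\upsilon$. Let $w:\T\to[0,1]$ be continuous, supported in $I'$, and equal to $1$ on an arc of length greater than $\upsilon$. Consider the holomorphic family
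$$X(\zeta)=C_\phi C_{g_\zeta}^*\,w(U)\in\mathcal{B}.$$
Since $Q_\phi X=X$, we have $\rk X(\zeta)\leq\upsilon$. The lattice
\begin{equation}
\label{lift}
L=\{(z,t)\in\L_0\times\R:t\equiv\alpha(z)\bmod1\}
\end{equation}
has covolume $\upsilon$ and satisfies the hypotheses of Theorem \ref{gaussgeneral} with $B=1$. By that theorem and Proposition \ref{sharp}, $C_\phi^*w(U)^2C_\phi$ is bounded below. Hence $X(0)X(0)^*\geq cQ_\phi$ for some $c>0$.

For $0<\eps<1$ let $u_\eps=\tau(\log(\eps+XX^*))$. This function is subharmonic, because
$$\partial\bar\partial u_\eps=\eps\,\tau\big((\eps+X^*X)^{-1}X'^*(\eps+XX^*)^{-1}X'\big)\geq0.$$
With $C$ independent of $\eps$ and $\theta$, we have
$$u_\eps(0)\geq(1-\upsilon)\log\eps-C,\qquad u_\eps(e^{i\theta})\leq\big(1-\rk X(e^{i\theta})\big)\log\eps+C.$$
The mean value inequality gives
$$\frac1{2\pi}\int_0^{2\pi}\big(\upsilon-\rk X(e^{i\theta})\big)\,d\theta\leq\frac{2C}{\log(1/\eps)}.$$
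Letting $\eps\to0$, we find that $\rk X(e^{i\theta})=\upsilon$ for almost every $\theta$.

Fix $\theta$ for which this holds for all the arcs $I'$ with rational endpoints and $|I'|>\upsilon$. Suppose that $h=g_{e^{i\theta}}$ gives a frame on $\L_0$, and let $Q=Q_h$. Since $X(e^{i\theta})=C_\phi C_h^*\,QE_{I'}\,w(U)$, we have $\rk(QE_{I'})=\upsilon$. By monotonicity this holds for every arc with $|I'|>\upsilon$. Shortening the arc by $t$ lowers the rank by at most $t$, so $\rk(QE_{I'})=|I'|$ when $|I'|<\upsilon$. By \eqref{rank},
$$Q\wedge E_{\T\setminus I'}=0\ \text{ if }|I'|>\upsilon,\qquad(1-Q)\wedge E_{I'}=0\ \text{ if }|I'|<\upsilon.$$

Let $\L=\alpha^{-1}(I)$, which has density $|I|/\upsilon$. Suppose $|I|>\upsilon$. Apply Proposition \ref{angle} to $Q$, with $J$ the complement of an open arc in $I$ of length between $\upsilon$ and $1$. This gives $\|1_\L C_hf\|^2\geq c\|C_hf\|^2$, so $\G(h,\L)$ is a frame.

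Suppose $|I|<\upsilon$. Apply Proposition \ref{angle} to $1-Q$ and the closure of $I$. This gives $\|1_\L(1-Q)\|<1$, so $Q$ is bounded below on $\ell^2(\L)$. Since $C_h^*=C_h^*Q$ is bounded below on the range of $Q$, the system $\G(h,\L)$ is a Riesz sequence. The converse implications in \eqref{D} are Theorem \ref{gocr}(c).
\end{proof}

\subsection{Generic Quasicrystals}

\begin{proof}[Proof of Theorem \ref{generic}]
By Proposition \ref{sharp} and Baire's theorem, it suffices to show that the sharp lattices for $g$ are dense. Let $L=S\Z^{2d+1}$ be irreducible. Choose $S_n\to S$ whose first $2d$ rows are rational and whose last row has rationally independent entries. Then $p_2$ is injective on $L_n=S_n\Z^{2d+1}$, and $\L_n=p_1(L_n)$ is a lattice in $\Q^{2d}$.

Since $p_1(L)$ contains bases of $\R^{2d}$ made of arbitrarily short vectors, the hole of $\L_n$ tends to zero. So for large $n$, the systems $\G(\phi,\L_n)$ and $\G(g,e^{i\theta}\L_n)$ are frames for all $\theta$.

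The kernel of $p_1$ on $L_n$ is generated by a vector $(0,T)$, and $\alpha(\la_1)=\la_2/T\bmod1$ is an injective homomorphism on $\L_n$. Rescaling the last coordinate does not affect sharpness, and it puts $L_n$ in the form \eqref{lift}. After this rescaling, $p_1$ maps each $\Gamma_{[0,\ell]}$ with $\ell<1$ bijectively onto a translate of $\alpha^{-1}(I)$, for an arc $I$ of length $\ell$. By Theorem \ref{subsets} and Theorem \ref{gocr}(a),(b), the lattice $\{(e^{i\theta}\la_1,\la_2):\la\in L_n\}$ is sharp for $g$ for almost every $\theta$. Taking $n$ large and $\theta$ small, we get sharp lattices arbitrarily close to $L$.
\end{proof}

The exceptional set in Theorem \ref{generic} cannot be removed, however large the density.

\begin{proposition}
\label{exception}
For every simple quasicrystal $\L$ there is a nonzero Schwartz function $g$ for which $\G(g,\L)$ is not complete.
\end{proposition}

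\begin{proof}
After a translation we may assume $\L=\L(L,I)$. By Minkowski's theorem there is $\gamma\in L^*$ with $\gamma_1\neq0$ and $|\gamma_2t|<1/10$ for all $t\in I$. Then $\gamma_1\cdot z$ is within $1/10$ of an integer for every $z\in\L$. Let $W$ be a time-frequency shift with $W\pi(z)=e^{2\pi i\gamma_1\cdot z}\pi(z)W$ for all $z$. Its spectrum is the whole circle, which we identify with $\T$. Take a nonzero smooth function $\chi$ supported in $[-\frac1{10},\frac1{10}]$, and a Schwartz function $h$ with $g=\chi(W)h\neq0$. The Fourier coefficients of $\chi$ decrease rapidly, so $g$ is a Schwartz function. All of $\G(g,\L)$ lies in the spectral subspace of $W$ for $[-\frac15,\frac15]$, which is proper.
\end{proof}

\section{Multiwindow Frames and the Module $\mathcal{H}_\L$}
\label{module}

We return to Question \ref{question}. Translating a simple quasicrystal by a point of $p_1(L)$ amounts to translating the interval $I$, so the multiwindow problem for shifts of one window reduces to the single window problem.

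\begin{corollary}
\label{multi}
Let $L$ be irreducible and sharp for $g$, and let $\L=\L(\Gamma,I)$. There are $z_1,\dots,z_N$ for which $\bigcup_j\G(\pi(z_j)g,\L)$ is a frame if and only if $N\Dens(\L)>1$.
\end{corollary}

\begin{proof}
Up to phases and repetitions, this system is $\G(g,\bigcup_j(\L+z_j))$. So the condition is necessary by Theorem \ref{gocr}(c). Conversely, suppose $N|I|>\vol(L)$. Since $p_2(L)$ is dense, there are $\mu^1,\dots,\mu^N\in L$ such that $I'=\bigcup_j(I+\mu_2^j)$ is an interval longer than $\vol(L)$. With $z_j=\mu_1^j$ we have $\bigcup_j(\L+z_j)=\L(\Gamma,I')$, which gives a frame by Proposition \ref{sharp}.
\end{proof}

Suppose in addition that $p_2(\Gamma)$ misses the endpoints of $I$, so that the hull of $\L$ is minimal and uniquely ergodic. In \cite[Section 3.3]{Kre} it is shown that the windows of any $N$-window frame in $M^1$ generate $\mathcal{H}_\L$. They also determine an idempotent in $M_N(\mathcal{A}_\sigma)$ which represents $[\mathcal{H}_\L]\in K_0(\mathcal{A}_\sigma)$, a class of trace $1/\Dens(\L)$. Corollary \ref{multi} therefore gives the following.

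\begin{corollary}
In this situation $\mathcal{H}_\L$ is generated by $\lfloor1/\Dens(\L)\rfloor+1$ time-frequency shifts of $g$. If $\Dens(\L)>1$, it is generated by $g$ alone, and its class is represented by an idempotent in $\mathcal{A}_\sigma$ itself. For a Gaussian $g$ this holds for every irreducible $L$.
\end{corollary}

\section{Concluding Remarks}

On a generic simple quasicrystal, density alone decides whether a given window generates a frame or a Riesz sequence. For the Gaussian the examples are explicit. If $\alpha=(\sqrt2,\sqrt3,\sqrt5,\dots)$ lists the square roots of the first $2d$ primes, then by Theorem \ref{gaussgeneral} the set
$$\{n/2:n\in\Z^{2d},\ \alpha\cdot n\bmod1\in I\}$$
gives a frame with window $\phi$ exactly when $|I|>4^{-d}$. In terms of the Bargmann transform, this is a set of sampling for the Fock space on $\C^d$, with density as close to the critical value as we wish.

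Our proofs leave several questions open. For a general $g\in M^1$ we have shown that the exceptional lattices form a meager set, but not that they form a null set. For windows with Gaussian decay other than the Gaussians, we do not know whether any irreducible lattice is exceptional. The frame bounds come from compactness, so we have no estimate for them. Finally, the argument of Section \ref{gaussians} uses the fact that an interval separates the internal space $\R$. Model sets with a larger internal space, such as the vertices of a Penrose tiling, would need a different idea.

\end{document}
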